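# A short elementary proof that closed manifolds of category two have free fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov, Katz and Rudyak proved that a closed manifold of dimension at least 3 and Lusternik–Schnirelmann category at most 2 has free fundamental group. We give a one-page proof that uses no category weight, cup products, local coefficients or classifying spaces. Ordinary Poincaré duality in the universal cover gives an explicit formula showing that the augmentation ideal is projective. As in the original proof, Stallings' theorem then applies. An appendix deduces freeness directly from the formula, so even that theorem need not be quoted.

## 1. Introduction

Recall that $\operatorname{cat} M\le 2$ means that $M$ is the union of three open sets whose inclusions in $M$ are null-homotopic.

**Theorem** (Dranishnikov–Katz–Rudyak [DKR]). *Let $M$ be a closed connected topological manifold of dimension $n\ge3$ with $\operatorname{cat}M\le2$. Then $\pi_1(M)$ is free.*

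Dimensions 0 and 1 are trivial, so a closed connected manifold of category 2 is a surface or has free fundamental group. We do not assume that $M$ is orientable or triangulable.

### Previous proofs

Gómez-Larrañaga and González-Acuña [GG] proved the case $n=3$ and conjectured the general case; see also [OR]. The simplest general proof I know of is that of [DKR].

That proof starts from a non-free group and uses the Stallings–Swan theorem to obtain a nonzero class of degree 2 with local coefficients. Twisted Poincaré duality and a specially constructed universal coefficient system give a second class having nonzero cup product with the first. Four properties of category weight, adapted to local coefficients, then give $\operatorname{cat}M\ge3$. A variant takes the first class to be the square of the Berstein–Švarc class [DR] and leaves the rest unchanged.

### What is new

The contribution is the proof in Section 2. It keeps the idea from [DKR] of using duality to bound the cohomological dimension. It replaces the machinery above by one construction: cut a 1-cocycle down to compact support, and correct the error, which lies in translates of the third set of the cover.

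Besides covering spaces and basic singular cohomology, Section 2 uses two classical results.

**Poincaré duality** ([M, Ch. 20, §5]; see also [H, §3.3]). *For an oriented $n$-manifold $X$ without boundary and an abelian group $I$, there is an isomorphism $H^k_c(X;I)\cong H_{n-k}(X;I)$, natural for inclusions of open subsets.*

**Stallings' theorem** [S]. *A finitely generated group $G$ is free if the augmentation ideal of $\mathbb ZG$ is a projective $\mathbb ZG$-module, that is, if $\operatorname{cd}G\le1$.*

The proof in [DKR] uses stronger forms of both. The optional appendix replaces Stallings' theorem by a direct argument assembled from known ideas. With it, the whole proof rests on a first course in algebraic topology.

### The idea

This picture is motivation only. Divide $M$ into three regions, one inside each set of the cover. The walls between the regions meet along a cycle of codimension 2, whose components lift to cycles that bound in the universal cover. So the lifted walls can be capped off to compact cycles. On summing over the deck group, with each wall weighted by the difference of the labels on its two sides, the caps cancel.

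## 2. The proof

### Setup

Let $X$ be the universal cover of $M$, an orientable $n$-manifold. Its deck group $G\cong\pi_1(M)$ is finitely generated [H, Cor. A.8, A.9]. Let $I\subset\mathbb ZG$ be the augmentation ideal, consisting of the elements with coefficient sum zero.

Lift the three open sets to $X$, together with their null-homotopies. After shrinking the cover we obtain compact sets $A,B,C\subset X$ such that:

- the translates of $A$ are pairwise disjoint, and likewise for $B$ and for $C$;
- the interiors of all these translates cover $X$;
- $C$ lies in an open set $W$ that is null-homotopic in $X$.

We use only those singular simplices that lie in a translate of $A$, $B$ or $C$. By the small simplices theorem [H, Prop. 2.21], this does not change absolute, relative or compactly supported cohomology. Singular simplices of dimensions 1, 2 and 3 will be called edges, triangles and tetrahedra.

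Our cochains are ordinary cochains on $X$ with values in the abelian group $I$. The group $G$ acts on them by $(gc)(\sigma)=g\cdot c(g^{-1}\sigma)$. Suppose $c$ has compact support, meaning that it vanishes on all simplices missing some compact set. Then the sum
$$Nc=\sum_{g\in G}gc$$
is finite on each simplex, and $N\delta c=\delta Nc$ and $N(gc)=Nc$.

Choose a $G$-equivariant map of sets $s\colon X\to G$ with $s=1$ on $A$. For an edge $\sigma$ from $x$ to $y$, put
$$u(\sigma)=s(y)-s(x)\in I.$$
Then $u$ is a $G$-invariant cocycle that vanishes on edges in $GA$. We shall find a compactly supported *cocycle* $w$ with $Nw=u$.

### Step 1: cut down

Call an edge *chosen* if it lies in $B$, or if it lies in $C$ and in no translate of $B$. Let $z$ equal $u$ on chosen edges and $0$ on all others. Then $z$ has compact support. Every edge not lying in $GA$ has exactly one chosen translate, so
$$Nz=u.$$

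The cochain $z$ equals $u$ on edges in $B$. It vanishes on edges in the other translates of $B$ and on edges in $GA$. Hence $\delta z$ vanishes on triangles in $GA$ and on triangles in $GB$.

### Step 2: split the error

For $g\in G$, let $c_g$ equal $g^{-1}\delta z$ on triangles in $C$ and $0$ on all others. Since $z$ has compact support, only finitely many $c_g$ are nonzero.

Each $c_g$ is a cocycle. Indeed, on the faces of a tetrahedron in $C$ it agrees with the cocycle $g^{-1}\delta z$. It vanishes on the faces of a tetrahedron in $GA$, in $GB$, or in another translate of $C$. Moreover,
$$\sum_g g\,c_g=\delta z,\qquad \sum_g c_g=0. \tag{1}$$
The first equation holds because $gc_g$ is the part of $\delta z$ on triangles in $gC$. The second holds because, on triangles in $C$, the sum equals $N\delta z=\delta u=0$.

### Step 3: cap off

The cocycle $c_g$ defines a class in $H^2(X,X\setminus C;I)\cong H^2(W,W\setminus C;I)$. So its class in $H_c^2(X;I)$ comes from $H^2_c(W;I)$. Poincaré duality identifies the map $H^2_c(W;I)\to H^2_c(X;I)$ with
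$$H_{n-2}(W;I)\longrightarrow H_{n-2}(X;I).$$
This map is zero, because $W$ is null-homotopic in $X$ and $n-2>0$.

Thus $c_g=\delta b_g$ with $b_g$ compactly supported. Take $b_g=0$ whenever $c_g=0$, and put
$$w=z-\sum_g\,(g\,b_g-b_g).$$
Then $w$ has compact support, $\delta w=0$ by (1), and $Nw=Nz=u$.

### Step 4: integrate

Since $X$ is simply connected, $w=\delta f$ for some function $f\colon X\to I$. Choose $x_0\in X$ with $s(x_0)=1$, and identify $g\in G$ with $gx_0\in X$. For $x,y\in G$, evaluate $u=Nw$ on a path of edges from $x$ to $y$. This gives the identity
$$y-x=\sum_{g\in G}g\,\bigl(f(g^{-1}y)-f(g^{-1}x)\bigr) \tag{2}$$
in $\mathbb ZG$, with only finitely many nonzero terms.

Extend $f|_G$ additively to $\mathbb ZG$. Let $G$ act on $\mathbb ZG\otimes_{\mathbb Z}I$ through the first factor. This is a free $\mathbb ZG$-module, since $I$ is free abelian. The differences $y-x$ span $I$, so by (2) the map
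$$I\longrightarrow\mathbb ZG\otimes_{\mathbb Z}I,\qquad a\longmapsto\sum_g g\otimes f(g^{-1}a),$$
is well defined and has left inverse $g\otimes a\mapsto ga$. Both maps are $G$-linear. So $I$ is projective, and $G$ is free by Stallings' theorem. ∎

## 3. Remark: a one-paragraph version with local coefficients

For a reader who allows twisted duality and classifying spaces, as [DKR] does, localizing in the third set gives the following argument. It also needs no category weight, cup product or complementary class.

Let $M=U_0\cup U_1\cup U_2$ be the cover, $L$ a $G$-module, and $\mathcal O$ the orientation system. Let $\alpha\in H^2(G;L)$. Since $X$ is simply connected, this group injects into $H^2(M;L)$. Trivializations of $X$ over $U_0$ and $U_1$, with a partition of unity, map the preimage of $U_0\cup U_1$ equivariantly to the complete bipartite graph on two copies of $G$. So on $U_0\cup U_1$ the classifying map factors up to homotopy through a graph, and $\alpha$ vanishes there. Hence $\alpha$ comes from $H^2_c(U_2;L)$, and its dual comes from $H_{n-2}(U_2;L\otimes\mathcal O)$. The latter group maps to zero in $H_{n-2}(M;L\otimes\mathcal O)$, because $U_2$ is null-homotopic and $n>2$. So $\alpha=0$. Thus $\operatorname{Ext}^1_{\mathbb ZG}(I,L)=H^2(G;L)=0$ for every $L$, and $I$ is projective.

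The factorization through a graph goes back to Eilenberg and Ganea [EG]. Farber and Schütz [FS, §5] use duality in a related way to move cycles off categorical sets.

## Appendix. Freeness directly from (2)

This appendix replaces the citation of Stallings' theorem. I claim no novelty for its method. The norm is Bergman's [Be], and its use to obtain nested generators is due to Bowditch and Dunwoody [Bo]. The finiteness argument is from [TW], and the tree is Dunwoody's [Du]. Dicks [Di] treats a more general theorem along these lines.

Let $\Gamma$ be the Cayley graph of $G$ for a finite generating set, with $G$ acting on the left. A *cut* is a nonempty proper subset $D\subset G$ such that the set $\partial D$ of edges joining $D$ to its complement $D^c$ is finite.

Let $n_k(D)$ be the number of pairs in $D\times D^c$ at distance $k$. It is finite because $\Gamma$ is locally finite. Order the *norms* $\|D\|=(n_1(D),n_2(D),\dots)$ lexicographically. Call $D$ *thin* if neither $D$ nor $D^c$ is a disjoint union of two cuts of smaller norm. Norms and thinness are invariant under translation and complementation.

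**Lemma A.** *The indicator function of every cut is an integer combination of $1$ and indicators of thin cuts.*

*Proof.* First, two vertices of any graph are separated by only finitely many inclusion-minimal sets of at most $k$ edges. Indeed, if a path joins them, fix one. Each such set contains an edge of that path; delete the edge and induct on $k$.

Now suppose there are counterexamples, and consider those with $|\partial D|$ least. For these, $D$ and $D^c$ are connected, since a disconnected side splits into two cuts with smaller boundaries. So $\partial D$ is a minimal set separating the endpoints of any one of its edges. As $\Gamma$ has finitely many orbits of edges, there are finitely many such $D$ up to translation.

Hence some counterexample has least norm. It is not thin, so one of its sides is a disjoint union of two cuts that satisfy the lemma. This is a contradiction. ∎

**Lemma B.** *If $D$ and $E$ are thin, then one of the four corners*
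$$P=D\cap E,\quad Q=D\cap E^c,\quad R=D^c\cap E,\quad S=D^c\cap E^c$$
*is empty.*

*Proof.* Otherwise all four are cuts, and
$$\|P\|+\|S\|<\|D\|+\|E\|,\qquad \|Q\|+\|R\|<\|D\|+\|E\|.$$
In the first inequality, a pair with one point in $Q$ and one in $R$ counts twice on the right and not at all on the left. Every other pair counts equally on both sides. The second inequality is symmetric.

Assume $\|D\|\le\|E\|$. Since $E=P\sqcup R$ is thin, we may assume $\|P\|\ge\|E\|$, after replacing $D$ by $D^c$ if necessary. Then $\|S\|<\|D\|\le\|E\|$. Thinness of $D^c=R\sqcup S$ and $E^c=Q\sqcup S$ now gives $\|R\|\ge\|D\|$ and $\|Q\|\ge\|E\|$. This contradicts the second inequality. ∎

**A free action.** Take $x=1$ and $y$ a generator in (2). The finiteness of the sum shows that $f|_G$ changes value across only finitely many edges of $\Gamma$. So it has finitely many level sets, each a cut or all of $G$. By Lemma A,
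$$f|_G=m_0+\sum_{i=1}^r 1_{D_i}\,m_i$$
with $D_i$ thin and $m_i\in I$. Writing $[\,\cdot\,]$ for the truth value, 0 or 1, we can restate (2) as
$$y-x=\sum_{g,i}\bigl([y\in gD_i]-[x\in gD_i]\bigr)\,gm_i. \tag{3}$$

Let $\mathcal E$ be the set of all the cuts $gD_i$ and their complements. Since each $n_k(D_i)$ is finite, two given points are separated by $gD_i$ for only finitely many pairs $(g,i)$. In particular, each cut equals $gD_i$ for only finitely many $(g,i)$.

Let $\Omega$ be the set of subsets of $\mathcal E$ that differ from $\{D\in\mathcal E:x\in D\}$ in finitely many members. This does not depend on $x\in G$, so $G$ acts on $\Omega$. For $v\in\Omega$, define the finite sum
$$\Phi(v)=x+\sum_{g,i}\bigl([gD_i\in v]-[x\in gD_i]\bigr)\,gm_i\ \in\ \mathbb ZG.$$
By (3), this too is independent of $x$, and therefore $\Phi(hv)=h\Phi(v)$ for all $h\in G$.

The coefficients of $\Phi(v)$ sum to 1. If a subgroup $H$ fixes $v$, these coefficients are constant on each coset $Hg$. So $H$ is finite and its order divides 1. Thus $G$ acts freely on $\Omega$.

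**The tree.** Define a graph $T$ as follows. Its vertices are the $v\in\Omega$ that contain exactly one member of each complementary pair in $\mathcal E$ and have no two disjoint members. For example, $\{D\in\mathcal E:1\in D\}$ is a vertex. Two vertices are adjacent if they differ in exactly one complementary pair.

*$T$ is connected.* Given vertices $v\ne v'$, take $D$ minimal under inclusion in the finite set $v\setminus v'$. Another member of $v$ disjoint from $D^c$ would be a proper subset of $D$. It could not belong to $v'$, because $D^c\in v'$, so it would contradict minimality. Hence replacing $D$ by $D^c$ in $v$ gives an adjacent vertex that differs from $v'$ in fewer pairs.

*$T$ has no cycles.* Let $v_0,\dots,v_k$, with $k\ge1$, be a path without backtracking, and let $E_j$ be the cut acquired at step $j$. The vertices $v_{j-1},v_j,v_{j+1}$ show, respectively, that
$$E_j^c\cap E_{j+1}^c,\qquad E_j\cap E_{j+1}^c,\qquad E_j\cap E_{j+1}$$
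are nonempty. By Lemma B the fourth corner is empty, so $E_{j+1}\subset E_j$. Thus $E_k\in v_k$ is disjoint from $E_1^c\in v_0$, and $v_k\ne v_0$.

So $G$ acts on the tree $T$, freely on vertices. An element preserving an edge $\{v,v'\}$ fixes $v\cap v'\in\Omega$, and is therefore trivial. Hence $G$ is the fundamental group of the graph $T/G$, and is free. ∎
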